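\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{cork}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Coind}{Coind}
\newcommand{\Fc}{F^{cyc}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\SB}{\Sel(B/F_\infty)}
\newcommand{\Sc}{\Sel(B/F^{cyc})}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fM}{\mathfrak M}

\newtheorem{thm}{Theorem}[section]
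\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Finiteness of Euler characteristics of Selmer groups\\ over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Fix an odd prime $p$ and a number field $F$, with cyclotomic $\ZZ_p$-extension $\Fc$. We consider Galois extensions $F_\infty/F$ whose group $\Sigma$ is a $p$-adic Lie group, subject to the following conditions.

\medskip
\noindent{\bf Hypothesis I}
\begin{enumerate}
\item[(i)] Only finitely many primes of $F$ ramify in $F_\infty$;
\item[(ii)] $\Fc\subset F_\infty$;
\item[(iii)] no element of $\Sigma$ has order $p$.
\end{enumerate}

Put $H=\Gal(F_\infty/\Fc)$ and $\Gamma=\Sigma/H$. Let $B$ be an abelian variety over $F$. For an algebraic extension $K$ of $F$, write $\Sel(B/K)$ for the $p^\infty$-Selmer group of $B$ over $K$ and $\cC(B/K)$ for its Pontryagin dual. The usual conditions on $B$ are these.

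\medskip
\noindent{\bf Hypothesis II}
\begin{enumerate}
\item[(i)] The reduction of $B$ at every $v\mid p$ is good and ordinary;
\item[(ii)] $\Sel(B/F)$ is finite.
\end{enumerate}

A discrete $p$-primary $\Sigma$-module $X$ has \emph{finite Euler characteristic} if all the groups $H^i(\Sigma,X)$ are finite, and then $\chi(\Sigma,X)=\prod_i(\#H^i(\Sigma,X))^{(-1)^i}$. For elliptic curves $B$, Zerbes \cite{Z1} conjectured that Hypotheses I and II force $\SB$ to have finite Euler characteristic, with
\begin{equation}\label{EC}
\chi(\Sigma,\SB)=\chi(\Gamma,\Sc)\times\Big|\prod_{v\in\fM}L_v(B,1)\Big|_p .
\end{equation}
Here $L_v(B,s)$ is the Euler factor at $v$ and $|p|_p=p^{-1}$. As in \cite{Z2}, $\fM$ is the set of primes $v\nmid p$ with infinite inertia group in $\Sigma$.

There is also a \emph{generalised Euler characteristic} \cite{CSS,Z2}. It exists when each of the natural maps $\phi_i:H^i(H,X)^\Gamma\to H^i(H,X)_\Gamma$ has finite kernel and cokernel, and is then
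\[
\chi^*(\Sigma,X)=\prod_{i\geq0}\big(\#\ker\phi_i/\#\coker\phi_i\big)^{(-1)^i}.
\]
If $X$ has finite Euler characteristic, then $\chi^*(\Sigma,X)$ exists and equals $\chi(\Sigma,X)$.

The closest earlier results concern elliptic curves, and are as follows.
\begin{enumerate}
\item Suppose that $\cC(B/F_\infty)$ is torsion. Formula \eqref{EC} is proved in \cite{Z1} for $F_\infty=F(A_{p^\infty})$, where $p\geq5$ and $A$ is an abelian variety with good ordinary reduction above $p$. This followed work of Perrin-Riou \cite{PR} and Coates--Howson \cite{CH} on $F(B_{p^\infty})$, and of Hachimori--Venjakob \cite{HV} on false Tate curve extensions.
\item Suppose, more strongly, that $\cC(B/F_\infty)$ lies in $\fM_H(\Sigma)$, that is, it is finitely generated over $\Lambda(H)$ modulo its $p$-primary part. The analogue of \eqref{EC} for $\chi^*$ is proved in \cite{Z2}, assuming the finiteness of the $p$-part of the Tate--Shafarevich group and of certain global and local cohomology groups. For $F(A_{p^\infty})$, the criterion given there for the local groups requires $A$ to have potentially good or potentially purely toric reduction at each $v\mid p$.
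\item Under the same $\fM_H(\Sigma)$ hypothesis, the Akashi series of $\SB$ is computed in \cite{Z3} whenever the completions of $F_\infty$ above $p$ contain the unramified $\ZZ_p$-extension. See Lim \cite{L1,L2} for related calculations. These results give the value of the Euler characteristic if it exists, but leave its existence open.
\end{enumerate}

This paper is mainly about existence. Our first theorem treats the division field of an arbitrary abelian variety $A$. For $v\mid p$, choose a finite extension $K/F_v$ over which $A$ is semistable, and let $A'_v$ be the abelian quotient of its Raynaud extension. This is an abelian scheme over $O_K$. Let $V_v^{ll}$ be the rational Tate module of the local-local part of the $p$-divisible group of $A'_v$.

\begin{thm}\label{division}
Let $A\neq0$ be any abelian variety over $F$, let $F_\infty=F(A_{p^\infty})$, and suppose that $\Sigma$ has no element of order $p$. Let $B$ have good ordinary reduction above $p$. Suppose that $\cC(B/F_\infty)$ is $\Lambda(\Sigma)$-torsion and that $\cC(B/\Fc)$ is $\Lambda(\Gamma)$-torsion; the latter is automatic if $\Sel(B/F)$ is finite.
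\begin{enumerate}
\item[(a)] $\chi^*(\Sigma,\SB)$ exists if and only if $\chi^*(\Gamma,\Sc)$ does, and then \eqref{EC} holds with $\chi^*$ in place of $\chi$. In particular, this is so if $\Sel(B/F)$ is finite.
\item[(b)] Suppose that $\Sel(B/F)$ is finite, and that each $v\mid p$ satisfies one of the following conditions:
\begin{enumerate}
\item[(R1)] $A$ has potentially good reduction at $v$;
\item[(R2)] the Newton slopes of the special fibre of $A'_v$ lie in $\{0,\frac12,1\}$;
\item[(R3)] $V_v^{ll}$ is a semisimple Galois representation.
\end{enumerate}
Then $\SB$ has finite Euler characteristic and \eqref{EC} holds. This applies to every $A$ of dimension at most $3$, and to every product of elliptic curves and abelian surfaces.
\end{enumerate}
\end{thm}

In this case $\fM$ consists of the primes $v\nmid p$ at which $A$ is not potentially good. Thus bad reduction of $A$ above $p$ contributes no factor.

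For general $F_\infty$ we determine exactly when the conjecture holds. For each prime $v$, fix a prime $w$ of $F_\infty$ above it, with decomposition group $\Sigma_w$. Let $V_\infty$ be the subspace of $V_pB$ fixed by $\Gal(\bar F/F_\infty)$. For $v\mid p$, let $\tilde B_v$ be the reduction of $B$, and let $U_w$ be the subspace of $V_p\tilde B_v$ fixed by $\Gal(\bar F_v/\Fiw)$. Restriction and reduction give maps
\[
r^i:H^i(\Sigma,V_\infty)\longrightarrow\bigoplus_{v\mid p}H^i(\Sigma_w,U_w).
\]
We use the hypothesis
\begin{center}
(Tors)\qquad $\cC(B/F_\infty)$ is $\Lambda(\Sigma)$-torsion, or $\dim\Sigma\leq2$.
\end{center}

\begin{thm}\label{general}
Assume Hypotheses I and II and (Tors).
\begin{enumerate}
\item[(a)] For all $i\geq0$, the group $H^i(\Sigma,\SB)$ is cofinitely generated over $\ZZ_p$, of corank
\[
\dim\coker r^{i+1}+\dim\ker r^{i+2}.
\]
For $i=0$ this is true without (Tors). The Euler characteristic is finite if and only if every $r^i$ is bijective.
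\item[(b)] Whenever $\chi(\Sigma,\SB)$, or just $\chi^*(\Sigma,\SB)$, exists, it equals the right hand side of \eqref{EC}.
\item[(c)] If $\dim\Sigma\leq2$, the Euler characteristic is finite. So the conjecture holds unconditionally in dimension at most $2$.
\end{enumerate}
\end{thm}

Finally, the conjecture is false, and the bound in (c) is sharp.

\begin{thm}\label{counter}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p\geq5$, and let $E/F$ be any elliptic curve satisfying Hypothesis II. Then there is an extension $F_\infty$ satisfying Hypothesis I for which $H^0(\Sigma,\Sel(E/F_\infty))$ is infinite. For $E=X_1(11)$, $F=\QQ$ and $p=23$, one can take the $p^\infty$-division field of a semi-abelian threefold with good ordinary reduction at $p$.
\item[(b)] Let $E=X_1(11)$, $F=\QQ(i)$ and $p=5$. Then Hypothesis II holds. For every $d\geq3$ there is a pro-$p$ extension $F_\infty$ of dimension $d$ satisfying Hypothesis I, such that $\cC(E/F_\infty)$ is $\Lambda(\Sigma)$-torsion and $H^0(\Sigma,\Sel(E/F_\infty))$ is infinite. If $d\geq4$, the generalised Euler characteristic does not exist either.
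\end{enumerate}
\end{thm}

These examples also disprove Conditions I and II of \cite{Z1} respectively, which are the global and the local statement to which the conjecture is reduced there. The analysis of the control theorem over $p$-adic Lie extensions by means of Lie algebras is due to Greenberg \cite{G}. The local obstruction used in (b), and the idea of excluding it by Hodge--Tate theory, go back to that paper.

Two things are not proved here. We do not remove the torsion hypothesis when $\dim\Sigma\geq3$. And if (R1)--(R3) all fail at some $v\mid p$, which requires $\dim A\geq4$, we obtain the formula for $\chi^*$ but do not know whether the individual cohomology groups are finite.

\paragraph{Notation.} Hypotheses I and II(i) are in force from here to the end of Section~\ref{global}. We write $G_K$ for the absolute Galois group of $K$ and $\Lambda(G)=\ZZ_p[[G]]$. A $\Lambda(\Sigma)$-module is torsion if it is torsion over the Iwasawa algebra of an open pro-$p$ subgroup. Put $H_w=H\cap\Sigma_w$ and $\Gamma_v=\Sigma_w/H_w$. The Lie algebras of $\Sigma,H,\Sigma_w,H_w$ are $\fg,\fh,\fg_w,\fh_w$, and we regard them as Galois representations through the adjoint action.

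For a cofinitely generated $\ZZ_p$-module $X$, put $V(X)=T_pX\otimes\QQ_p$. This is an exact functor. If a compact $p$-adic Lie group $G$ acts on $X$, then $H^i(G,X)$ is cofinitely generated and $V(H^i(G,X))=H^i(G,V(X))$.

Fix a generator $\gamma=1+T$ of $\Gamma$. For a cofinitely generated cotorsion $\Lambda(\Gamma)$-module $Z$, let $f(Z)$ be the characteristic series of its dual $Z^\vee$, and let $Z_{(T)}$ be the localisation of $Z^\vee$ at the prime $(T)$. The structure theorem gives the following facts (cf.\ \cite[\S2.3]{Z2}). The $\Gamma$-cohomology of $Z$ is finite if and only if $Z^\Gamma$ is finite, and if and only if $Z_{(T)}=0$. The number $\chi^*(\Gamma,Z)$ exists if and only if $T$ kills $Z_{(T)}$. It is then $|a|_p^{-1}$, where $a$ is the first non-zero coefficient of $f(Z)$.

\subsection{Strategy}

Let $S$ be the set of primes of $F$ which divide $p$, ramify in $F_\infty$, or are bad for $B$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$ and infinity, and put $G_S(K)=\Gal(F_S/K)$. Put $W=B_{p^\infty}$, and let $W_v$ be $\tilde B_{v,p^\infty}$ if $v\mid p$ and $W$ otherwise. We have $H^1(\Fiw,B)(p)\cong H^1(\Fiw,W_v)$. For $v\nmid p$ this is Kummer theory, and for $v\mid p$ it is \cite[Propositions 4.3 and 4.8]{CG}, since $\Fiw$ is deeply ramified. Hence $\SB$ is the kernel of
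\[
\lambda_S(F_\infty):H^1(G_S(F_\infty),W)\to\bigoplus_{v\in S}J_v(F_\infty),
\]
where $J_v(F_\infty)=\Coind_{\Sigma_w}^\Sigma H^1(\Fiw,W_v)$. The corresponding map in degree $0$ is
\[
M=W(F_\infty)\longrightarrow N=\bigoplus_{v\in S}N_v,\qquad N_v=\Coind_{\Sigma_w}^\Sigma W_v(\Fiw).
\]
By Shapiro's lemma,
\begin{equation}\label{shapiro}
H^i(H,N_v)\cong\Coind_{\Gamma_v}^\Gamma H^i(H_w,W_v(\Fiw)).
\end{equation}

The Selmer group differs from a Selmer complex, in the sense of Nekov\'a\v r \cite{N}, by the complex $[M\to N]$, and the Selmer complex satisfies exact descent. So everything is governed by the cohomology of $M$ and $N$. We study this cohomology in Section~\ref{local}. In Section~\ref{global} we carry out the descent and prove Theorems~\ref{division} and~\ref{general}. Section~\ref{examples} contains the counterexamples.

\section{Local Results}\label{local}

\subsection{Cohomology of $p$-adic Lie groups}

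The results of this subsection will be used both locally and globally. Let $G$ be a compact $p$-adic Lie group, $\Omega$ a closed normal subgroup with Lie algebra $\mathfrak o$, and $V$ a finite-dimensional continuous $\QQ_p$-representation of $G$. By Lazard \cite[V.2.4.10]{La}, $\Omega$ acts on $H^i(\mathfrak o,V)$ through a finite quotient, and there is a natural isomorphism $H^i(\Omega,V)\cong H^i(\mathfrak o,V)^\Omega$. In particular,
\begin{equation}\label{subq}
H^i(\Omega,V)\text{ is a $G$-subquotient of }\textstyle\bigwedge^i\mathfrak o^*\otimes V.
\end{equation}
Taking $\Omega=G$, we see that $H^i(G,V)=0$ unless $\bigwedge^i(\Lie G)^*\otimes V$ has a trivial composition factor.

Part (b) of the next lemma replaces the direct product arguments of \cite[Lemma 4.5]{CSS} and \cite{Z3}. It is in the spirit of Totaro's vanishing theorems \cite{To}.

\begin{lem}\label{trace}
Suppose that the $\mathfrak o$-module $V$ has no trivial composition factor.
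\begin{enumerate}
\item[(a)] If $\mathfrak o$ is reductive, then $H^i(\Omega,V)=0$ for all $i$.
\item[(b)] In all cases, $\sum_i(-1)^i\tr(g\mid H^i(\Omega,V))=0$ for every $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
A non-trivial simple module over a reductive Lie algebra has no cohomology \cite[Theorem 10]{HS}, and (a) follows by d\'evissage.

For (b), computing on the standard complex gives
\[
t(g):=\sum_i(-1)^i\tr(g\mid H^i(\mathfrak o,V))=\tr(g\mid V)\det(1-\Ad(g)^{-1}\mid\mathfrak o).
\]
The sum in (b) is the average of $t$ over the coset $g\Omega$. So it is enough to show that $\tr(g\mid V)=0$ whenever the determinant is non-zero.

In that case the map $h\mapsto g^{-1}hgh^{-1}$ from $\Omega$ to itself has invertible differential at $1$, so its image contains an open subgroup $\Omega'$. For $h'\in\Omega'$, the element $gh'$ is then conjugate to $g$. Hence $\tr(ga\mid V)=0$ for all $a$ in the span $\mathfrak a\subset\End(V)$ of the operators $h'-1$. If $1\notin\mathfrak a$, then $(\QQ_p+\mathfrak a)/\mathfrak a$ is a trivial subquotient of $\End(V)\cong V^{\dim V}$, where $\Omega'$ acts by left multiplication. This contradicts the hypothesis. So $1\in\mathfrak a$, and $\tr(g\mid V)=0$.
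\end{proof}

\begin{lem}\label{notrivial}
The $\fh$-module $V_\infty$ has no trivial composition factor, and neither does the $\fh_w$-module $U_w$ for $v\mid p$. In particular, $M^H$ is finite, and so is $N_v^H$ for $v\mid p$.
\end{lem}
\begin{proof}
Let $v\mid p$. A trivial factor for the Lie algebra is a trivial factor for a small open subgroup. In either case, $V_pB$ would therefore have a trivial composition factor as a representation of $G_K$, for some finite extension $K$ of $F_v(\mu_{p^\infty})$. The residue field of $K$ is finite. As $B$ is ordinary, $V_pB$ is an extension of $V_p\tilde B_v$ by $\Hom(V_p\tilde B_v^t,\QQ_p(1))$. On $G_K$ both pieces are unramified, and their Frobenius eigenvalues are Weil numbers of non-zero weight. So no eigenvalue is $1$.
\end{proof}

\subsection{Primes not dividing $p$}

The following calculation is standard.

\begin{lem}\label{awayp}
Let $v\in S$ with $v\nmid p$. Then $H^i(H,N_v)=0$ for $i\geq1$, except that $H^1(H,N_v)\cong J_v(\Fc)$ if $v\in\fM$. The modules $N_v^H$ and $J_v(\Fc)$ are cofinitely generated over $\ZZ_p$ and have finite $\Gamma$-cohomology, and
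\[
\chi(\Gamma,J_v(\Fc))=|L_v(B,1)|_p .
\]
\end{lem}
\begin{proof}
If $v\notin\fM$, then $H_w$ is finite, hence of order prime to $p$. If $v\in\fM$, then a Sylow subgroup $\ZZ_p\rtimes\ZZ_p$ of $G_{F_v}$ injects into $\Sigma$, so $G_{\Fiw}$ has order prime to $p$. Hence $H^i(H_w,W(\Fiw))=H^i(F_v^{cyc},W)$, which vanishes for $i\geq2$. The first assertion now follows from \eqref{shapiro}. The assertion on $N_v^H$ holds because $N_v^\Sigma=W(F_v)$ is finite.

Let $I$ be the inertia group of $F_v$, $\mathrm{Fr}$ the arithmetic Frobenius, and $q$ the order of the residue field. Since $\Gal(F_v^{nr}/F_v^{cyc})$ has order prime to $p$, the group $H^1(F_v^{cyc},W)$ consists of its invariants in $H^1(I,W)=W_I(-1)$. Thus the $\Gamma$-cohomology of $J_v(\Fc)$ is the kernel and cokernel of $1-\mathrm{Fr}$ on $W_I(-1)$. Finally,
\[
\det(1-q^{-1}\mathrm{Fr}\mid(V_pB)_I)=L_v(B,1)^{-1}.
\]
This is non-zero, because the eigenvalues of $\mathrm{Fr}$ on $(V_pB)_I$ have absolute value $1$ or $q^{1/2}$.
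\end{proof}

\subsection{Primes dividing $p$}

\begin{prop}\label{HT}
Let $v\mid p$, and suppose that the representation $\fg_w$ of $G_{F_v}$ is Hodge--Tate. Then $T$ kills $H^i(H,N_v)_{(T)}$ for all $i$, and $H^1(H,N_v)_{(T)}=0$.
\end{prop}
\begin{proof}
By \eqref{subq}, $H^i(H_w,U_w)$ is a Hodge--Tate representation of $G_{F_v}$, and it factors through $\Gamma_v$. The non-split self-extension of the trivial character of $\Gamma_v$ is not Hodge--Tate, since $\log\chi_{cyc}$ is non-zero in $H^1(F_v,\mathbb C_p)$ \cite{Ta}. So a generator of $\Gamma_v$ is the identity on its generalised $1$-eigenspace in $H^i(H_w,U_w)$. By \eqref{shapiro}, on the generalised $1$-eigenspace of $\gamma$ in $V(H^i(H,N_v))$ the operator $\gamma$ is unipotent and of finite order, hence trivial. This proves the first assertion.

For the second, note that $H^1(H_w,U_w)^{\Gamma_v}$ is a quotient of $H^1(\Sigma_w,U_w)$. So it suffices to split any extension
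\[
0\to U_w\to X\to\QQ_p\to0
\]
of representations of $\Sigma_w$. Let $\mathfrak x$ be the image of $\fg_w$ in $\End(X)$. It is Hodge--Tate, and its composition factors are unramified, so all its weights are $0$. By Sen's theorem \cite{Sen}, some open subgroup $I'$ of the inertia group acts trivially on $\mathfrak x$.

An element of $I'$ acts on $X$ as $1+n$, with $n\in\Hom(\QQ_p,U_w)=U_w$. It commutes with $\mathfrak x$, so $\fg_w$ kills $n$, and $n=0$ by Lemma~\ref{notrivial}. The image of inertia in $GL(X)$ is therefore finite and unipotent, so $X$ is unramified. As $1$ is not a Frobenius eigenvalue on $U_w$, the extension splits.
\end{proof}

In case (R1) the next result is known, by the weight argument of Coates, Sujatha and Wintenberger \cite{CSW}; see also \cite{Z2}. When the reduction is mixed, $\fg_w$ can have eigenvalues of the same weight as those of $U_w$, and we use slopes as well.

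\begin{prop}\label{locvanish}
Let $F_\infty=F(A_{p^\infty})$, and let $v\mid p$ satisfy one of (R1)--(R3). Then $H^i(\Sigma_w,U_w)=0$ for all $i\geq0$.
\end{prop}
\begin{proof}
Put $V=V_pA$, so that $\fg_w\subset\End(V)$. Let $K/F_v$ be a finite extension over which $A$ is semistable. Then $V$ is a semistable representation of $G_K$ \cite{CI}. The rational Tate module of the Raynaud extension is a subspace of $V$ with unramified quotient \cite[Exp.\ IX]{SGA}. The multiplicative and connected parts of its $p$-divisible group give a $G_K$-stable filtration
\[
V^m\subset V^0\subset V,\qquad V^0/V^m=V_v^{ll}.
\]
Here $V^m(-1)$ is unramified. So is $V/V^0$, as it is semistable with all Hodge--Tate weights $0$. Enlarging $K$, we may assume that the Zariski closure $\mathbf G$ of the image of $G_K$ in $GL(V\oplus U_w)$ is connected.

Let $q=p^k$ be the order of the residue field of $K$. Fontaine's functor $D_{st}$ is a fibre functor on the representations of $\mathbf G$, and $\varphi^{-k}$ is a tensor automorphism of it. Over $\bar\QQ_p$ this functor is isomorphic to the forgetful functor, so we obtain an element $\Phi\in\mathbf G(\bar\QQ_p)$. Fix an embedding $\bar\QQ_p\subset\mathbb C$, and call $\ord_p(\alpha)/\ord_p(q)$ the slope of $\alpha\in\bar\QQ_p^\times$. By Dieudonn\'e theory and the Weil conjectures for abelian varieties, the eigenvalues of $\Phi$ have
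\begin{enumerate}
\item[(A)] slope $1$ on $V^m$, slope in the open interval $(0,1)$ on $V_v^{ll}$, and slope $0$ on $V/V^0$ and on $U_w$;
\item[(B)] complex absolute value $q^{1/2}$ on $V_v^{ll}$ and on $U_w$.
\end{enumerate}
By \eqref{subq}, it is enough to find an element of $\mathbf G(\bar\QQ_p)$ which has no common eigenvalue on $\bigwedge^i\fg_w$ and $U_w$.

In case (R1), all eigenvalues of $\Phi$ on $V$ have absolute value $q^{1/2}$. Those on $\bigwedge^i\fg_w$ then have absolute value $1$, so $\Phi$ will do.

For the other cases, let $\mathcal E$ be the set of $\alpha$ which either have positive slope, or have slope $0$ and absolute value $1$. It contains $1$ and is closed under multiplication. So it suffices to find an element satisfying (A) and (B) whose eigenvalues on $\fg_w$ lie in $\mathcal E$. Consider the map
\[
\fg_w\longrightarrow\End(V^m)\oplus\End(V_v^{ll})\oplus\End(V/V^0).
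\]
By (A), the eigenvalues on its kernel have positive slope. The images of $\fg_w$ in the first and third summands are trivial representations, because $G_K$ acts on $V^m$ and on $V/V^0$ through abelian groups. Only the image $\fg^{ll}$ in the middle summand remains.

In case (R2), every eigenvalue of $\Phi$ on $V_v^{ll}$ has slope $\frac12$. So its eigenvalues on $\End(V_v^{ll})$ have slope $0$ and absolute value $1$, and again $\Phi$ will do.

In case (R3), choose $z$ in the radical of $\mathbf G_{\bar\QQ_p}$ with the same image as $\Phi$ in $\mathbf G/[\mathbf G,\mathbf G]$. On an irreducible representation $X$ over $\bar\QQ_p$, it acts by a scalar $z_X$ with $z_X^{\dim X}=\det(\Phi\mid X)$. The slope and the logarithmic absolute value of $z_X$ are thus the averages of those of the eigenvalues of $\Phi$ on $X$. Hence $z$ also satisfies (A) and (B). Since $V_v^{ll}\otimes\bar\QQ_p$ is a direct sum of irreducible representations, $z$ commutes with the action of $G_K$ on it. So $z$ acts trivially on $\fg^{ll}$.
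\end{proof}

\section{Global Calculations}\label{global}

\subsection{Surjectivity of $\lambda_S(F_\infty)$}

We use Howson's formula \cite[Theorem 1.1]{Ho}: if $R$ is a torsion-free pro-$p$ $p$-adic Lie group and $X$ is a finitely generated $\Lambda(R)$-module, then
\begin{equation}\label{howson}
\rk_{\Lambda(R)}X=\sum_i(-1)^i\rk_{\ZZ_p}H_i(R,X).
\end{equation}
The next lemma is well known in various forms \cite{HV,Z1}. It applies in particular when $F_\infty=\Fc$.

\begin{lem}\label{surj}
If $\cC(B/F_\infty)$ is $\Lambda(\Sigma)$-torsion, then $\lambda_S(F_\infty)$ is surjective and $H^2(G_S(F_\infty),W)=0$.
\end{lem}
\begin{proof}
The Cassels--Poitou--Tate sequence gives
\[
0\to\coker\lambda_S(F_\infty)\to\mathcal R^\vee\to H^2(G_S(F_\infty),W)\to0 .
\]
Here $\mathcal R$ is a submodule of $\mathcal H=\varprojlim H^1(G_S(L),T_pB^t)$, the limit being over the finite extensions $L$ of $F$ in $F_\infty$. We must show that $\mathcal R=0$.

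Let $R$ be an open uniform subgroup of $\Sigma$, with fixed field $F'$, and put $\Lambda=\Lambda(R)$. By \eqref{howson}, Hochschild--Serre and Tate's Euler characteristic formulae (cf.\ \cite{OV}), both
\[
\crk_\Lambda H^1(G_S(F_\infty),W)-\crk_\Lambda H^2(G_S(F_\infty),W)
\quad\text{and}\quad
\sum_{v\in S}\crk_\Lambda J_v(F_\infty)
\]
equal $[F':\QQ]\dim B$. Hence $\rk_\Lambda\mathcal R=\rk_\Lambda\cC(B/F_\infty)=0$.

Jannsen's spectral sequence \cite{J} gives an exact sequence
\[
0\to\Ext^1_\Lambda(B^t_{p^\infty}(F_\infty)^\vee,\Lambda)\to\mathcal H\to\Hom_\Lambda(H^1(G_S(F_\infty),B^t_{p^\infty})^\vee,\Lambda).
\]
The module $B^t_{p^\infty}(F_\infty)^\vee$ is finitely generated over $\ZZ_p$, and it is finite if $\dim\Sigma=1$, by Lemma~\ref{notrivial} for $B^t$. So it is pseudo-null and the $\Ext^1$ vanishes. Thus $\mathcal H$ is torsion-free, and $\mathcal R=0$.
\end{proof}

\subsection{Descent}

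Let $\cG$ be $G_S(F)$ or $G_{F_v}$. For a discrete $\cG$-module $X$, let $I(X)$ be the group of locally constant maps $u:\Sigma\to X$. It carries commuting actions of $\cG$ and $\Sigma$, given by $(gu)(x)=g\,u(g^{-1}x)$ and $(\sigma u)(x)=u(x\sigma)$. Using continuous cochains, define a complex of discrete $\Sigma$-modules
\[
C=\mathrm{Cone}\Big(C^\bullet(G_S(F),I(W))\to\bigoplus_{v\in S}C^\bullet(G_{F_v},I(W_v))\Big)[-1].
\]
Its terms are coinduced, so $R\Gamma(H,C)=C^H$. This is the same complex formed with $\Fc$ in place of $F_\infty$.

By Shapiro's lemma, the two sides of the cone compute $H^j(G_S(F_\infty),W)$ and $\bigoplus_v\Coind_{\Sigma_w}^\Sigma H^j(\Fiw,W_v)$. The former vanish for $j\geq3$. The latter vanish for $j\geq2$, because $\Fiw\supset F_v^{cyc}$. The $0$-cocycles of the two sides form a subcomplex $C_0=[M\to N]$ of $C$, in degrees $0$ and $1$. The quotient $D=C/C_0$ has cohomology only in degrees $1$ and $2$. We have $H^1(D)=\SB$, and $Q=H^2(D)$ is an extension of $H^2(G_S(F_\infty),W)$ by $\coker\lambda_S(F_\infty)$.

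For the rest of this section, assume that $\cC(B/\Fc)$ is $\Lambda(\Gamma)$-torsion. By Mazur's control theorem \cite{M}, if $\Sel(B/F)$ is finite then so is $\Sc^\Gamma$, and the assumption holds. Lemma~\ref{surj} for $\Fc$ gives
\begin{equation}\label{cyc}
C^H/C_0^H\simeq\Sc[-1],\qquad H^j(C^H)=0\quad(j\geq2).
\end{equation}

\begin{lem}\label{D}
Let $\Omega$ be $H$ or $\Sigma$. Then $H^i(\Omega,\SB)\cong H^{i+1}(\Omega,D)$ for $i=0$, and for all $i$ if (Tors) holds.
\end{lem}
\begin{proof}
The case $i=0$ is clear. For the rest, it suffices to show that $H^i(H,Q)=0$ for all $i$. If $\cC(B/F_\infty)$ is torsion, then $Q=0$ by Lemma~\ref{surj}. If $\dim\Sigma\leq2$, then $H$ has $p$-cohomological dimension at most $1$, so the spectral sequence $H^i(H,H^j(C))\Rightarrow H^{i+j}(C^H)$ degenerates. As $H^2(C)=Q$, the group $H^i(H,Q)$ is a subquotient of $H^{i+2}(C^H)$, which is zero by \eqref{cyc}.
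\end{proof}

Let $s^i:H^i(H,M)\to H^i(H,N)$ be the natural map. Its source and target are cofinitely generated over $\ZZ_p$.

\begin{prop}\label{descent}
There are $\Gamma$-modules $Y^i$, for $i\geq1$, and exact sequences
\begin{gather*}
0\to\coker s^i\to Y^i\to\ker s^{i+1}\to0,\\
0\to\ker s^1\to\Sc\to\SB^H\to Y^1\to0.
\end{gather*}
If (Tors) holds, then $H^i(H,\SB)\cong Y^{i+1}$ for all $i\geq1$.
\end{prop}
\begin{proof}
Apply the octahedral axiom to $C_0^H\to R\Gamma(H,C_0)\to C^H$, in the derived category of discrete $\Gamma$-modules. By \eqref{cyc} we get an exact triangle
\[
\Sc[-1]\to R\Gamma(H,D)\to Y,
\]
where $Y$ is the cone of $\tau_{\geq1}R\Gamma(H,M)\to\tau_{\geq1}R\Gamma(H,N)$. Put $Y^i=H^i(Y)$. The long exact sequence of the cone gives the first sequence and $H^0(Y)=\ker s^1$. The other assertions follow from the long exact sequence of the triangle and Lemma~\ref{D}.
\end{proof}

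\subsection{Calculation of the Euler characteristic}

We first extend the good ordinary case of the Akashi series formula of \cite{Z3} to our setting.

\begin{prop}\label{akashi}
If (Tors) holds, then every $H^i(H,\SB)$ is $\Lambda(\Gamma)$-cotorsion, and up to a unit
\[
\prod_{i\geq0}f\big(H^i(H,\SB)\big)^{(-1)^i}=f(\Sc)\prod_{v\in\fM}f(J_v(\Fc)).
\]
Consequently \eqref{EC} holds for $\chi^*$ whenever both sides exist.
\end{prop}
\begin{proof}
By Proposition~\ref{descent}, the modules are cotorsion and the left hand side is
\[
f(\Sc)\prod_{i\geq1}\Big(\frac{f(H^i(H,M))}{f(H^i(H,N))}\Big)^{(-1)^i}.
\]
Let $X$ be $M$, or $N_v$ with $v\mid p$. By Lemmas~\ref{trace}(b) and~\ref{notrivial}, together with \eqref{shapiro}, the virtual representation $\sum_{i\geq0}(-1)^iV(H^i(H,X))$ of $\Gamma$ has character zero, and its term with $i=0$ vanishes. The characteristic series of a cofinitely generated $\ZZ_p$-module $Z$ depends only on the semisimplification of $V(Z)$. So $X$ contributes $1$ to the product. Lemma~\ref{awayp} gives the contribution of the primes $v\nmid p$. For the last assertion, compare the first non-zero coefficients and use Lemma~\ref{awayp} again.
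\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The modules $\Sc$, $M^H$ and $N^H$ have finite $\Gamma$-cohomology, by the control theorem and Lemmas~\ref{notrivial} and~\ref{awayp}. By \eqref{cyc}, the complex $R\Gamma(\Sigma,C)=R\Gamma(\Gamma,C^H)$ therefore has finite cohomology. So the connecting maps
\[
H^{i+1}(\Sigma,D)\to H^{i+2}(\Sigma,C_0)
\]
have finite kernel and cokernel. For $v\nmid p$, the module $N_v$ has finite $\Sigma$-cohomology by Lemma~\ref{awayp}. The long exact sequence of $C_0=[M\to N]$ now shows that $H^{i+2}(\Sigma,C_0)$ is cofinitely generated, of corank $\dim\coker r^{i+1}+\dim\ker r^{i+2}$. Lemma~\ref{D} gives the corank formula.

Taking $i=-1$ and using $H^0(\Sigma,D)=0$, we see that $r^1$ is injective. The source and target of $r^0$ vanish by Lemma~\ref{notrivial}. Hence all the coranks are zero if and only if all the $r^i$ are bijective. This proves (a), and (b) follows from Proposition~\ref{akashi}.

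If $\dim\Sigma\leq2$, then $\fh$ and $\fh_w$ are abelian. By Lemmas~\ref{trace}(a) and~\ref{notrivial}, all $H^i(H,V_\infty)$ and $H^i(H_w,U_w)$ vanish. Hence so do the source and target of every $r^i$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{division}]
Hypothesis I holds, by the N\'eron--Ogg--Shafarevich criterion and the Weil pairing. By Faltings \cite{F}, $V_pA$ is semisimple, so $\fg$ and its ideal $\fh$ are reductive. Lemmas~\ref{trace}(a) and~\ref{notrivial} show that $H^i(H,V_\infty)=0$, so $H^i(H,M)$ is finite for all $i$. In Proposition~\ref{descent}, therefore, $\ker s^1$ is finite and $Y^i_{(T)}\cong H^i(H,N)_{(T)}$.

For $v\mid p$, the representation $\fg_w\subset\End(V_pA)$ is Hodge--Tate, whatever the reduction of $A$. By Proposition~\ref{HT} and Lemma~\ref{awayp}, $T$ kills every $Y^i_{(T)}$, and $Y^1_{(T)}=0$. Hence $T$ kills $H^i(H,\SB)_{(T)}$ for $i\geq1$, and
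\[
(\SB^H)_{(T)}\cong\Sc_{(T)}.
\]
So one generalised Euler characteristic exists if and only if the other does. Proposition~\ref{akashi} completes the proof of (a).

In (b), the source of each $r^i$ is zero by the above, and its target is zero by Proposition~\ref{locvanish}. So Theorem~\ref{general} applies. Finally, an abelian variety of dimension at most $2$ over a finite field has slopes in $\{0,\frac12,1\}$. So (R2) holds for products of elliptic curves and abelian surfaces. It also holds if $\dim A\leq3$ and (R1) fails, since then $\dim A'_v\leq2$.
\end{proof}

\section{Counterexamples}\label{examples}

\subsection{A global obstruction}

We prove Theorem~\ref{counter}(a). The idea is that the Kummer class of a point over a quadratic extension has a non-zero cup product with an anticyclotomic character.

Write $E$ as $y^2=c(x)$, with $c$ a monic cubic, and put $V=V_pE$. Let $x_0$ be a sufficiently negative integer. Then $c(x_0)$ is negative at every real place of $F$. Also $P=(x_0,\sqrt{c(x_0)})$ has infinite order, because torsion points have bounded height. As $E(F)$ is finite, $L=F(P)$ is a quadratic extension of $F$. If $\epsilon$ is its character, then $\sigma P=\epsilon(\sigma)P$ for all $\sigma\in G_F$.

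The character $\epsilon$ is odd at all real places. So Tate's global Euler characteristic formula gives $H^1(G_{S'}(F),\QQ_p(\epsilon))\neq0$ for a large finite set $S'$. A non-zero class cuts out a $\ZZ_p$-extension $L'$ of $L$. We use only the following properties of $L'$:
\begin{itemize}
\item[$(*)$] $L'/F$ is a finitely ramified $p$-adic Lie extension whose group has no element of order $p$, the field $L'$ is an abelian extension of $L$, and $H^1(\Gal(L'/F),\QQ_p(\epsilon))\neq0$.
\end{itemize}
Put
\[
F_1=L'(E_{p^\infty}),\qquad F_\infty=F_1(p^{-\infty}P),\qquad\Sigma_1=\Gal(F_1/F).
\]
The field $F_\infty$ is Galois over $F$. The Kummer cocycle $\kappa$ of $P$ gives a $\Sigma_1$-equivariant embedding of $\cN=\Gal(F_\infty/F_1)$ into $T_pE\otimes\epsilon$. Since $p\geq5$, the group $GL_2(\ZZ_p)$ has no element of order $p$, and it follows that $F_\infty$ satisfies Hypothesis I. Put $\fn=\cN\otimes\QQ_p$.

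\begin{lem}\label{H2}
$H^2(\Sigma,V)\neq0$.
\end{lem}
\begin{proof}
Fix a Frobenius element of $G_L$ at a prime not above $S$, with residue field of order $q$. Its eigenvalues on $V$ have absolute value $q^{1/2}$, and those on
\[
\Lie\Sigma_1\subset\End(V)\oplus\Lie\Gal(L'/L)
\]
have absolute value $1$. By \eqref{subq}, a representation of $\Sigma_1$ on which no eigenvalue has absolute value $1$ has no cohomology, either for $\Sigma_1$ or for $\Gal(F_1/L)$.

In particular $H^1(\Gal(F_1/L),V)=0$. The class of $\kappa$ in $H^1(L,V)$ is non-zero, so $\fn\neq0$. Next, the eigenvalues on $H^b(\cN,V)=\bigwedge^b\fn^*\otimes V$ have absolute value $q^{(1-b)/2}$. So only the row $b=1$ of the Hochschild--Serre spectral sequence is non-zero, and
\[
H^2(\Sigma,V)\cong H^1(\Sigma_1,\Hom(\fn,V)).
\]
As $V$ is semisimple, $\fn\otimes\epsilon$ is a direct summand of $V$. Hence $\End(\fn)\otimes\epsilon$, and with it $\QQ_p(\epsilon)$, is a direct summand of $\Hom(\fn,V)$. Finally, $H^1(\Sigma_1,\QQ_p(\epsilon))\neq0$ by $(*)$ and inflation.
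\end{proof}

\begin{lem}\label{H2loc}
$H^i(\Sigma_w,U_w)=0$ for all $i$ and all $v\mid p$.
\end{lem}
\begin{proof}
Let $K$ be the completion of $L$ at $w$, and let $\psi$ be the character of $G_K$ on $U_w=V_p\tilde E_v$. It is unramified and non-trivial. The character on the kernel $V^+$ of $V\to U_w$ is $\psi^{-1}\chi_{cyc}$.

The reduction of $P$ is torsion, so $\kappa$ has trivial image in $H^1(K,U_w)$. Hence $\fg_w\cap\fn\subset V^+$. Moreover, the image of $\fg_w$ in $\End(V)$ preserves $V^+$. So the composition factors of $\fg_w$ under $G_K$ are among $1$, $\psi^{-1}\chi_{cyc}$ and $\psi^{-2}\chi_{cyc}$. A product of such characters is trivial or ramified, and so is different from $\psi$. Now apply \eqref{subq}.
\end{proof}

The two lemmas show that $\ker r^2\neq0$. By the case $i=0$ of Theorem~\ref{general}(a), which does not need (Tors), the group $H^0(\Sigma,\Sel(E/F_\infty))$ is infinite.

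For the explicit example, take $F=\QQ$, $p=23$ and
\[
E=X_1(11):\ y^2+y=x^3-x^2 .
\]
We have $a_{23}(E)=-1$ and $L(E,1)\neq0$ \cite{Cr}, so Hypothesis II holds by Kolyvagin's theorem \cite{K}. Take $L=\QQ(\sqrt{-7})$ and $P=(-1,\frac{-1+\sqrt{-7}}2)$. The conjugate of $P$ is $-P$. These two points are distinct and congruent modulo $\sqrt{-7}$. Reduction at this prime is injective on torsion, so $P$ has infinite order.

The curve $E'=X_0(49)$ has complex multiplication by $L$. The field $L'=\QQ(E'_{p^\infty})$ satisfies $(*)$, because $\Gal(L'/L)$ is open in $(O_L\otimes\ZZ_p)^\times$, with Lie algebra $\QQ_p\oplus\QQ_p(\epsilon)$. So the argument above applies to $P$ and $L'$.

Let $A_1$ be the Cartier dual of the $1$-motive $[\ZZ(\epsilon)\to E]$, $1\mapsto P$. It is an extension of $E$ by the norm one torus of $L$, and its $p^\infty$-division field is $L(E_{p^\infty},p^{-\infty}P)$. So $F_\infty$ is the $p^\infty$-division field of the semi-abelian threefold $A_1\times E'$. This has good reduction at $23$, and the reduction is ordinary since $a_{23}(E)=-1$ and $23$ splits in $L$. This completes the proof of Theorem~\ref{counter}(a).

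\subsection{A local obstruction}

We prove Theorem~\ref{counter}(b). Let $E=X_1(11)$, $F=\QQ(i)$ and $p=5$. We have $a_5(E)=1$. The $L$-functions of $E$ and of its twist by $-1$, which has conductor $176$, are non-zero at $1$ \cite{Cr}. So Hypothesis II holds, again by \cite{K}.

Let $\cG$ be the Galois group of the maximal pro-$5$ extension of $F$ unramified outside $5$, and put $\mathfrak p=(2+i)$. By class field theory, $\cG^{ab}$ is the product $U^1_{\mathfrak p}\times U^1_{\bar{\mathfrak p}}\cong\ZZ_5^2$ of the groups of principal local units. The global Euler characteristic formula then gives $H^2(\cG,\mathbb F_5)=0$, so $\cG$ is a free pro-$5$ group of rank $2$. Hence $\cG'/\cG''$ is free of rank one over $\Lambda(\cG^{ab})$ \cite[Theorem 2]{I}.

The element $(2+i)^4-1=-8+24i$ has norm $640$, which is not divisible by $25$. So $(2+i)^4$ generates $U^1_{\bar{\mathfrak p}}$. It follows that $G_{F_{\mathfrak p}}=G_{\QQ_5}$ maps onto $\cG^{ab}$, and hence onto $\cG$. The maximal abelian pro-$5$ quotient of $G_{\QQ_5}$ is also $\ZZ_5^2$, so it is identified with $\cG^{ab}$. As $a_5(E)=1$, the character $\psi$ of $G_{\QQ_5}$ on $T_5\tilde E_{\mathfrak p}$ takes values in $1+5\ZZ_5$. We may therefore regard it as a character of $\cG^{ab}$.

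Let $d\geq3$. The $\Lambda(\cG^{ab})$-module
\[
\cN=\big(\Lambda(\Gamma)/(T^{d-2})\big)\otimes\psi
\]
is cyclic, so it is a quotient of $\cG'/\cG''$. This gives a quotient $\Sigma=\Gal(F_\infty/F)$ of $\cG$ with
\[
1\to\cN\to\Sigma\to\cG^{ab}\to1 .
\]
The group $\Sigma$ is torsion-free of dimension $d$, and $F_\infty$ satisfies Hypothesis I. For $w\mid\mathfrak p$ we have $\Sigma_w=\Sigma$ and $U_w=\QQ_5(\psi)$.

By Lemma~\ref{notrivial}, $\psi$ is non-trivial on $H/\cN\cong\ZZ_5$, so $H^j(H/\cN,U_w)=0$ for all $j$. Inflation--restriction gives
\[
V(H^1(H,N_{\mathfrak p}))=\Hom(\cN,U_w)^{H/\cN}=\Hom\big(\Lambda(\Gamma)/(T^{d-2}),\QQ_5\big).
\]
On this space $\gamma$ acts as a single unipotent Jordan block of size $d-2$.

The curve $E$ has no complex multiplication, so $G_F$ has open image in $GL(V_5E)$ \cite{Se}. As $\Sigma$ is solvable, it follows that $V_\infty=0$. By Proposition~\ref{descent}, the module $Z=\Sel(E/F_\infty)^H$ is $\Lambda(\Gamma)$-cotorsion, and $Z_{(T)}$ contains $H^1(H,N_{\mathfrak p})_{(T)}$. Thus $Z_{(T)}\neq0$, so $H^0(\Sigma,\Sel(E/F_\infty))=Z^\Gamma$ is infinite. If $d\geq4$, then $T$ does not kill $Z_{(T)}$, so the generalised Euler characteristic does not exist.

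It remains to show that the finitely generated $\Lambda(\Sigma)$-module $\cC(E/F_\infty)$ is torsion. Let $R$ be a pro-$p$ $p$-adic Lie group with a normal subgroup $\Delta\cong\ZZ_p$ such that $R/\Delta$ is torsion-free. For a finitely generated $\Lambda(R)$-module $X$, formula \eqref{howson} and Hochschild--Serre give
\[
\rk_{\Lambda(R)}X=\rk_{\Lambda(R/\Delta)}X_\Delta-\rk_{\Lambda(R/\Delta)}H_1(\Delta,X)\leq\rk_{\Lambda(R/\Delta)}X_\Delta .
\]
Apply this along the chain $1\subset T^{d-3}\cN\subset\dots\subset\cN\subset H$ of normal subgroups of $\Sigma$, whose successive quotients are isomorphic to $\ZZ_5$. We obtain
\[
\rk_{\Lambda(\Sigma)}\cC(E/F_\infty)\leq\rk_{\Lambda(\Gamma)}Z^\vee=0 .
\]
This completes the proof of Theorem~\ref{counter}.

\end{document}
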